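\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\catc}{\mathbb{C}}
\newcommand{\cate}{\mathbb{E}}
\newcommand{\smc}{\mathcal{C}}
\newcommand{\ob}{\operatorname{Ob}(\smc)}
\newcommand{\intv}{\mathbb{I}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\el}{\mathrm{El}}
\newcommand{\hequiv}{\operatorname{Equiv}}
\newcommand{\llpo}{\mathbf{LLPO}}
\newcommand{\klone}{\mathcal{K}_1}
\newcommand{\kltwo}{\mathcal{K}_2}
\newcommand{\pcaa}{\mathcal{A}}

\title[Separating Path and Identity Types with Two Points]
  {Separating Path and Identity Types in Presheaf Assemblies
  with Two Points}
\author{Claude}
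\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Swan's theorem that path types are not
  identity types in Orton-Pitts style models of univalent type theory
  in presheaf assemblies.

  If they were, then both points of the uniform assembly $\nabla 2$
  would be cofibrations. Univalence, applied to the two automorphisms
  of the booleans, would then give a non constant map
  $\nabla 2 \to 2$, and no such map has a realizer.

  The proof works over every non trivial partial combinatory algebra.
  It does not need the original hypotheses on propositional
  truncation, natural numbers, connectedness of the interval or
  excluded middle in the meta theory.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Cubical models of type theory \cite{cchm}, and their axiomatic
versions due to Orton and Pitts \cite{ortonpitts} and to Frumin and
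Van den Berg \cite{fruminvdberg}, describe equality in a type $X$ by
the object $X^\intv$ of maps out of an interval. For $X^\intv$ to be
the identity type of $X$, with the strict computation rule for $J$,
the inclusion of constant paths $r^X \colon X \to X^\intv$ has to be a
trivial cofibration. Constructive models usually get around this
requirement by building identity types separately, following Swan
\cite{swanawfs}.

In \cite[Theorem 5.3]{swan}, Swan showed that the requirement cannot
be met in presheaf assemblies, the setting of Uemura's cubical
assembly model \cite{uemura}. Over either of the Kleene algebras
$\klone$ and $\kltwo$, if the interval is connected and there is a
univalent universe that contains $\nat$ and is closed under
propositional truncation, then the maps $r^X$ for fibrant $X$ cannot
all be cofibrations. His proof first shows that the zero sequence
$1 \to 2^\nat$ would be a cofibration. It then develops enough theory
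of discrete objects and homotopy propositions to compare a union of
cofibrations with a truncated sum, and uses univalence to make certain
unions pointwise stable under double negation. This yields the lesser
limited principle of omniscience ($\llpo$), which is known to fail
over $\klone$ and over $\kltwo$. We know of no other proof, and recent
work such as \cite{huang} still refers to \cite{swan} for the
obstruction.

Here we prove the theorem from two short lemmas.
\begin{enumerate}
\item If path types are identity types, then the negation of any
  subobject is a cofibration.
\item Given a univalent universe, two cofibrations that are disjoint
  and jointly epic can be told apart by a map to $2$.
\end{enumerate}
The two points of $\nabla 2$ are each other's negations and are
jointly epic, but they have the same realizers, so no map to $2$ tells
them apart. No truncations, homotopy propositions, discrete objects or
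computability theory are involved, and we never need a type former to
preserve fibrations.

Both lemmas draw on earlier ideas. Obtaining cofibrations as pullbacks
of $r^X$ is the method of \cite[Section 3]{swan}. Lifting against the
univalence map, and then using separatedness to identify the resulting
element of the universe, is the method of \cite[Lemma 4.10]{swan}. Our
main change is to apply the latter to a \emph{constant} family of
types, so that all of the information is carried by the equivalence.
This is a semantic version of Kraus' trick for recovering an element
of a transitive type from its truncation \cite[Section 8.4]{keca},
whose consequences for syntactic categories are discussed in
\cite[Section 6]{swan}. Playing univalence against the swap map on $2$
is familiar from \cite[Example 3.1.9 and Theorem 3.2.2]{hottbook}. The
map $2 \to \nabla 2$ is a standard source of counterexamples, used for
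another purpose in \cite[Lemma 5.5]{swan}. Finally, the link between
extending maps into $2$ and weak excluded middle, which appears in
theorem \ref{thm:wlem}, goes back to Johnstone \cite{demorgan}; see
also \cite[Counterexample 7.1]{dejongescardo}.

\section{General Set Up}
\label{sec:setup}

Our setting is that of \cite[Section 2]{swan}. Let $\catc$ be a
finitely cocomplete, locally cartesian closed category. We use its
extensional internal language, and the following standard facts about
such categories \cite[Sections A1.4 and A1.5]{elephant}. The
subobjects of any object form a Heyting algebra, whose operations are
preserved by pullback. In particular each subobject $A$ has a negation
$\neg A$, the largest subobject disjoint from $A$. The union of two
subobjects is their pushout over their intersection, and so is their
coproduct when they are disjoint. We write $2$ for $1 + 1$.

Fix a class of monomorphisms, called \emph{cofibrations}, and an
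object $\intv$ with two points $\delta_0, \delta_1 \colon 1 \to \intv$,
written $0$ and $1$ in the internal language.

\begin{definition}
  The \emph{trivial fibrations} are the maps with the right lifting
  property against all cofibrations. The \emph{fibrations} are the
  maps with the right lifting property against all pushout products
  $\delta_k \hat{\times} m$, where $k \in \{0, 1\}$ and $m$ is a
  cofibration. An object $X$ is \emph{fibrant} when $X \to 1$ is a
  fibration.
\end{definition}

The following are the \emph{general conditions}, which are in force
throughout.
\begin{enumerate}
\item Pullbacks and binary unions of cofibrations are cofibrations.
\item The endpoints $\delta_0$ and $\delta_1$ are disjoint
  cofibrations.
\item Each map can be written as $p \circ m$, with $m$ a cofibration
  and $p$ a trivial fibration.
\item The interval has connections, and every map $0 \to X$ is a
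  cofibration.
\end{enumerate}
The last condition is listed to match \cite{swan}, and we will not
refer to it again.

\begin{definition}
  Let $r^X \colon X \to X^\intv$ be the map $x \mapsto \lambda i.x$.
  The statement \emph{path types are identity types} means that $r^X$
  is a cofibration whenever $X$ is fibrant.
\end{definition}

Evaluation at $0$ is a retraction of $r^X$. Hence $r^X$ is the
subobject of $X^\intv$ consisting of those $p$ such that
$p(i) = p(0)$ for all $i \in \intv$.

We need just one fact about fibrant objects. It is
\cite[Proposition 2.11]{swan}, and we include the proof.

\begin{proposition}
  \label{prop:embed}
  For each object $Q$ there is a monomorphism $Q \to X$ with $X$
  fibrant.
\end{proposition}

\begin{proof}
  For a cofibration $m \colon A \to B$, the map
  $\delta_k \hat{\times} m$ is the union of $\delta_k \times B$ and
  $\intv \times m$. These are pullbacks of cofibrations, so
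  $\delta_k \hat{\times} m$ is a cofibration. Trivial fibrations are
  therefore fibrations. Now factor $Q \to 1$ as a cofibration
  $Q \to X$ followed by a trivial fibration.
\end{proof}

\section{Negations when Path Types are Identity Types}
\label{sec:negations}

Given a subobject $A$ of $B$, we construct a family of paths indexed
by $B$ whose constant members are exactly those indexed by $\neg A$.

\begin{lemma}
  \label{lem:neg}
  If path types are identity types, then for every subobject
  $A \rightarrowtail B$ the inclusion $\neg A \rightarrowtail B$ is a
  cofibration.
\end{lemma}

\begin{proof}
  We work in the internal language, writing $A(b)$ for the fibre of
  $A$ over $b \in B$. By proposition \ref{prop:embed} there is a
  monomorphism
  \begin{equation*}
    \iota \colon \Sigma_{b : B}\, \intv^{A(b)} \longrightarrow X
  \end{equation*}
  with $X$ fibrant. Define $e \colon B \to X^\intv$ by
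  $e(b)(i) := \iota(b, \lambda a.i)$.

  If $A(b)$ is empty, then $\intv^{A(b)}$ has only one element, so
  $e(b)$ is constant. Conversely, if $e(b)$ is constant, then
  $\lambda a.0 = \lambda a.1$ in $\intv^{A(b)}$, because $\iota$ is
  monic. An element of $A(b)$ would then give $0 = 1$ in $\intv$, so
  $A(b)$ is empty.

  Thus $\neg A \rightarrowtail B$ is the pullback along $e$ of the
  cofibration $r^X$.
\end{proof}

\section{Disjoint Cofibrations and Univalent Universes}
\label{sec:universes}

We take the definition of universe from \cite[Section 4]{swan}. As
there, $\hequiv(X, Y)$ denotes the object of equivalences from $X$ to
$Y$, obtained by reading any of the usual definitions
\cite[Chapter 4]{hottbook} with path types as equality. Its
construction commutes with pullback, each equivalence has an
underlying map, and each isomorphism underlies an equivalence. (For
half adjoint or bi-invertible maps, the witnesses are the inverse map
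and constant paths.)

\begin{definition}
  \label{def:univalent}
  Given a map $\el \colon \tilde{U} \to U$, call its pullbacks
  \emph{small}, and write $\el(x)$ for its fibre over $x \in U$. Put
  \begin{equation*}
    W := \Sigma_{x : U}\, \Sigma_{y : U}\, \hequiv(\el(x), \el(y)),
  \end{equation*}
  and let $\pi_x, \pi_y \colon W \to U$ be the two projections. We
  call $U$ a \emph{univalent universe} when it has the following
  properties.
  \begin{enumerate}
  \item The small maps include the isomorphisms, and are closed under
    composition, dependent products, binary coproducts and mapping
    path spaces.
  \item Both $\el$ and $U \to 1$ are fibrations.
  \item \label{item:ua} The projection $\pi_x$ is a trivial fibration.
  \end{enumerate}
\end{definition}

We will use only property (\ref{item:ua}) and the fact that $2$ is
small.

\begin{lemma}
  \label{lem:separate}
  Let $U$ be a univalent universe, and let $A_0$ and $A_1$ be
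  subobjects of an object $B$ with the following properties.
  \begin{enumerate}
  \item \label{item:disj} The inclusions of $A_0$ and $A_1$ are
    disjoint cofibrations.
  \item \label{item:epic} Any two maps $B \to U$ that agree on $A_0$
    and on $A_1$ are equal.
  \end{enumerate}
  Then some map $h \colon B \to 2$ is constantly $0$ on $A_0$ and
  constantly $1$ on $A_1$.
\end{lemma}

\begin{proof}
  Choose $t \colon 1 \to U$ classifying $2$, and identify $\el(t)$
  with $2$. Then $\hequiv(2, 2)$ is the subobject of $W$ on which both
  $\pi_x$ and $\pi_y$ take the value $t$. Let
  $w_0, w_1 \colon 1 \to \hequiv(2, 2)$ be equivalences whose
  underlying maps are the identity and the swap respectively, so that
  $w_k(0) = k$.

  By (\ref{item:disj}), the union of $A_0$ and $A_1$ is a cofibration
  $A_0 + A_1 \to B$. Let $w \colon A_0 + A_1 \to W$ be constantly
  $w_k$ on $A_k$. The square below commutes, and by univalence it has
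  a filler $j$.
  \begin{equation*}
    \xymatrix@C=4em{
      A_0 + A_1 \ar[r]^-{w} \ar[d] & W \ar[d]^{\pi_x} \\
      B \ar[r]_{t \circ !_B} \ar@{.>}[ur]|j & U}
  \end{equation*}
  The lower triangle says that $\pi_x \circ j$ is constantly $t$. By
  the upper triangle, $\pi_y \circ j$ is constantly $t$ on $A_0$ and
  on $A_1$, and so on all of $B$ by (\ref{item:epic}). Hence $j$
  factors through $\hequiv(2, 2)$, and we may define
  $h(b) := j(b)(0)$. For $b \in A_k$ this gives $h(b) = w_k(0) = k$.
\end{proof}

\begin{remark}
  One can use the smallness of $\nat$ in place of that of $2$. Take
  $w_1$ to be the transposition of $0$ and $1$, and compose the
  resulting map $B \to \nat$ with the map $\nat \to 2$ sending zero to
  $0$ and successors to $1$.
\end{remark}

\section{The Counterexamples}
\label{sec:counterexamples}

Let $\cate$ be a finitely cocomplete, locally cartesian closed
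category with disjoint coproducts. From now on $\catc$ is the category
of presheaves on an internal category $\smc$ in $\cate$. As in
\cite{swan}, we exclude the degenerate case by requiring $\smc$ to
have an object. A presheaf is an object of $\cate/\ob$ with an action
of $\smc$, and a map of presheaves is a map in $\cate/\ob$ that
respects the actions. Finite limits and colimits are computed in
$\cate/\ob$. The \emph{constant presheaf} $\Delta S$ on an object $S$
of $\cate$ is $\ob \times S$, with $\smc$ acting trivially on $S$. In
particular, the object $2$ of $\catc$ is $\Delta 2$.

We speak of \emph{presheaf assemblies} when $\cate$ is the category of
assemblies over a partial combinatory algebra (pca) $\pcaa$; see
\cite{vanoosten}. An assembly is a set in which each element is given
an inhabited set of \emph{realizers} from $\pcaa$. A map of assemblies
is a function $f$ for which some element of $\pcaa$ sends, for every
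$x$, each realizer of $x$ to a realizer of $f(x)$.

The assemblies $2$ and $\nabla 2$ both have underlying set
$\{0, 1\}$. In $2$ the elements are realized by the two boolean
combinators respectively, and these are distinct when $\pcaa$ is
\emph{non trivial}, that is, has two distinct elements. In $\nabla 2$
every element of $\pcaa$ realizes both $0$ and $1$. For any map
$f \colon \nabla 2 \to 2$ the values $f(0)$ and $f(1)$ therefore share
a realizer, and so over a non trivial pca every such map is constant.

We can now prove the main theorem. The cases $\pcaa = \klone$ and
$\pcaa = \kltwo$ contain \cite[Theorem 5.3]{swan}.

\begin{theorem}
  \label{thm:main}
  No category $\catc$ of presheaf assemblies over a non trivial pca
  has a class of cofibrations and an interval with all three of the
  following properties.
  \begin{enumerate}
  \item The general conditions hold.
  \item There is a univalent universe.
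  \item Path types are identity types.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Suppose that all three hold. Let $B := \Delta \nabla 2$, whose
  underlying set consists of the pairs $(c, k)$ with $c$ an object of
  $\smc$ and $k \in \{0, 1\}$. For $k = 0, 1$ let $A_k$ be the
  subobject given by the point $1 \to B$ that sends $c$ to $(c, k)$.

  The subobjects $A_0$ and $A_1$ are disjoint. If
  $T \rightarrowtail B$ is disjoint from $A_1$, then it takes only
  values of the form $(c, 0)$. Since maps of assemblies are determined
  by their underlying functions, it is then equal to the composite
  $T \to 1 \cong A_0 \rightarrowtail B$. Hence $A_0 = \neg A_1$, and
  symmetrically $A_1 = \neg A_0$. By lemma \ref{lem:neg} both are
  cofibrations.

  Two maps out of $B$ that agree on $A_0$ and on $A_1$ have the same
  underlying function, and so are equal. Lemma \ref{lem:separate} now
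  gives $h \colon \Delta \nabla 2 \to \Delta 2$ with
  $h(c, k) = (c, k)$. Any object $c$ of $\smc$ defines a map of
  assemblies $1 \to \ob$. Pulling $h$ back along it, we obtain a non
  constant map $\nabla 2 \to 2$, which is a contradiction.
\end{proof}

The same two lemmas give a Brouwerian counterexample over a general
base $\cate$. It strengthens \cite[Lemma 5.2]{swan}, the intermediate
result from which the theorem was originally deduced.

\begin{definition}
  A presheaf $U$ is \emph{pointwise $\neg\neg$-separated} if,
  internally in $\cate$, $\neg\neg(x = y)$ implies $x = y$ for all
  $c \in \ob$ and $x, y \in U(c)$. \emph{Weak excluded middle} holds
  in $\cate$ if $\neg P \cup \neg\neg P = S$ for every subobject
  $P \rightarrowtail S$ in $\cate$.
\end{definition}

\begin{theorem}
  \label{thm:wlem}
  Let $\catc$ be a category of internal presheaves in $\cate$,
  equipped with cofibrations and an interval such that the following
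  hold.
  \begin{enumerate}
  \item The general conditions are satisfied.
  \item There is a pointwise $\neg\neg$-separated univalent universe
    $U$.
  \item Path types are identity types.
  \end{enumerate}
  Then weak excluded middle holds in $\cate$. If $\cate$ has a natural
  number object, then so does $\llpo$.
\end{theorem}

\begin{proof}
  Let $P$ be a subobject of $S$ in $\cate$. A subobject of $\Delta S$
  is disjoint from $\Delta P$ exactly when its underlying subobject of
  $\ob \times S$ is contained in $\ob \times \neg P$. So $\Delta$
  preserves negation, and by lemma \ref{lem:neg} the disjoint
  subobjects $A_0 := \Delta(\neg P)$ and $A_1 := \Delta(\neg\neg P)$
  of $\Delta S$ are cofibrations.

  Suppose that $f, g \colon \Delta S \to U$ agree on $A_0$ and on
  $A_1$. Internally in $\cate$, for all $c$ and $s$, the formula
  $\neg P(s) \vee \neg\neg P(s)$ implies $f_c(s) = g_c(s)$. The double
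  negation of this formula always holds, so
  $\neg\neg(f_c(s) = g_c(s))$, and separatedness gives $f = g$.

  Let $h \colon \Delta S \to \Delta 2$ be given by lemma
  \ref{lem:separate}. Again internally, take an object $c$ and any
  $s \in S$. If $h_c(s) = 0$, then $\neg\neg P(s)$ is false, and so
  $\neg P(s)$ holds. If $h_c(s) = 1$, then $\neg P(s)$ is false. This
  proves weak excluded middle.

  For $\llpo$, we must show that a binary sequence $\alpha$ that takes
  the value $1$ at most once vanishes on all even numbers or on all
  odd numbers. Let $P$ say that $\alpha(2n) = 1$ for some $n$. Then
  $\neg P$ gives the first alternative. Since $\alpha(2n + 1) = 1$
  implies $\neg P$, the second alternative follows from $\neg\neg P$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The obstruction in presheaf assemblies comes down to one map, the
inclusion $2 \to \Delta \nabla 2$. It has to be a cofibration if path
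types are identity types, and it cannot be one if there is a univalent
universe. In Uemura's model \cite{uemura} cofibrations are pointwise
decidable, so this map is not among them.

Our argument relies on equality in the universe being pointwise
$\neg\neg$-stable, which in assemblies amounts to the fact that maps
are determined by their underlying functions. It therefore does not
replace the further results of \cite{swan} on Hofmann-Streicher
universes in toposes, which need not be separated. Nor does it address
the syntactic question raised there, of whether a type theory can
combine univalence and good computational properties with path types
that are identity types.

\end{document}
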